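# Intermingled order and chaos in 1D lattices of stable maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of linearly stable coupled maps suggest that order can give way to chaos through a "fuzzy" interval of couplings. We prove that such intervals exist and are robust. For an open set of piecewise affine contractions, both phases have positive measure in every subinterval of the transition region. Moreover, by moving a single discontinuity of a suitable map, any measurable subset of a fixed interval of couplings can be made the chaotic phase, up to a null set.

## I. INTRODUCTION

An extended system can behave irregularly even when every infinitesimal perturbation decays. This regime, known as stable chaos, was found in lattices of discontinuous maps [1,2]. As in cellular automata, it is recognized from the spreading of finite perturbations and from recurrence times that grow exponentially with the size of the system.

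Unlike an automaton, a lattice of maps has a continuous control parameter, so one can ask how chaos sets in. Cecconi, Livi and Politi [3] studied this question numerically for a map with two branches. They found a narrow interval of couplings in which ordered and chaotic evolutions alternate irregularly. They also recalled that a step map gives an automaton whose rule changes only finitely often with the coupling [4], and conjectured that a "complex" region appears when the steps are tilted. A later stochastic model showed only an ordinary transition [5], and the review [6] regards the nature of the fuzzy region as beyond the reach of numerics. To our knowledge, no lattice has been proved to have such a region.

Here we construct tilted step maps for which the alternation continues on all scales throughout an interval. The coupling is the usual diffusive one, the initial data are independent and uniform, and the effect survives small changes of all parameters of the map. We also determine which phase diagrams are possible. Our maps are built for the purpose, and we prove nothing about the particular map of [3].

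The mechanism is as follows. Random initial data contain rigid blocks of every length, immersed in a fluid. Through the tilt, a block can measure the coupling, with a precision that improves with its length. According to the result, it either melts or grows. The long blocks, although rare, decide the phase.

Several ideas come from other settings. Bausch, Cubitt and Watson [7] obtained uncomputable phase diagrams from two-dimensional quantum systems that read the digits of a parameter. Hellouin de Menibus and Sablik [8] made automata compute from random data and use the initial density as an oracle. Marsan, Sablik and Törmä [9] built a noisy automaton with two transitions. Solid obstacles that erode when malformed, and computations that decide whether walls persist, occur in work on the sensitivity of automata [10,11]. Embedding an automaton in stable maps is also familiar [4,12]. What is new here is the measurement of the coupling by a contracting scalar lattice, its robustness, and the resulting description of both phases.

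Section II states the results and presents the model. Section III characterizes the two phases. Section IV treats the fuzzy region, and Section V contains the conclusions.

## II. A LATTICE OF TILTED STEP MAPS

### A. Phases and main results

We consider, on $\mathbb Z$ or on a ring of $L$ sites,

$$x_i(t+1)=(1-2\varepsilon)f(x_i(t))+\varepsilon\,[f(x_{i-1}(t))+f(x_{i+1}(t))].\tag{1}$$

Equivalently, $x(t+1)=Kf(x(t))$ with $K=1+\varepsilon\Delta$, where $\Delta$ is the discrete Laplacian. The $x_i(0)$ are independent and uniform on $[0,1]$. Our maps $f:[0,1]\to[0,1]$ have finitely many affine branches, with slopes in $(0,1/9]$. Since $K$ is an average, all Lyapunov exponents are at most $-\ln 9$.

We use the indicators of [3], at a resolution $\eta>0$ fixed together with the map. On a ring, $T_r(L)$ is the first $t$ such that $\|x(t)-x(t')\|_\infty<\eta$ for some $1\le t'<t$. On $\mathbb Z$, let $x'$ be obtained by changing finitely many coordinates at a time $t_0$, and put

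$$F(t)=\max\{|i|:|x_i(t)-x_i'(t)|\ge\eta\},\qquad D(t)=\sum_i|x_i(t)-x'_i(t)|,$$

with $\max\emptyset=0$. Below, $C$ and $c$ are positive constants that may depend on $f$ and $\varepsilon$.

A coupling is **ordered** if:

- (O1) almost surely, each site visits the branches of $f$ in an eventually periodic sequence;
- (O2) almost surely, $F$ and $D$ stay bounded for every $t_0$ and every finite perturbation;
- (O3) $T_r(L)\le L^C$ with probability tending to 1 as $L\to\infty$.

It is **chaotic** if:

- (C1) almost surely, no site visits the branches in an eventually periodic sequence;
- (C2) for all large $t_0$, redrawing $x_0(t_0)$ uniformly gives $F(t)/t\to1$ and $\liminf D(t)/t\ge\eta$ with probability at least $1/2$;
- (C3) $T_r(L)\ge e^{cL}$ with probability tending to 1.

Fix any rational $\lambda\in(0,1/10]$.

**Theorem 1 (robust fuzzy transition).** *There are an interval $I$ centred at $3/10$ and a map with rational parameters and all slopes equal to $\lambda$, with the following property. For every $f$ with sufficiently close slopes, intercepts and breakpoints, there are $\varepsilon_1<\varepsilon_2$ in the interior of $I$ such that:*

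1. *every $\varepsilon\in I$ below $\varepsilon_1$ is ordered, and every $\varepsilon\in I$ above $\varepsilon_2$ is chaotic;*
2. *almost every $\varepsilon\in[\varepsilon_1,\varepsilon_2]$ is ordered or chaotic;*
3. *each phase has positive Lebesgue measure in every subinterval of $[\varepsilon_1,\varepsilon_2]$.*

Recall that an $F_\sigma$ set is a countable union of closed sets.

**Theorem 2 (arbitrary phase diagrams).** *There are an interval $I$ centred at $3/10$ and maps $f_\theta$, $0\le\theta\le1$, with all slopes equal to $\lambda$, which differ only in the position of one breakpoint and have the following property. For any disjoint $F_\sigma$ sets $A,B\subset I$ there is a $\theta$ for which every $\varepsilon\in A$ is ordered and every $\varepsilon\in B$ is chaotic.*

By inner regularity of Lebesgue measure, every measurable subset of $I$ is therefore a chaotic phase up to a null set, with order almost everywhere else. One can even have chaos at almost every coupling in $I$ and order at every rational one.

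The hypothesis on $A$ and $B$ is sharp in the following sense. For a finite union of intervals $W$, define the order parameter

$$\mu_t(\varepsilon)=\frac1t\sum_{k=1}^t\mathbb P(x_0(k)\in W).$$

**Theorem 3.** *(a) For any piecewise affine $f$ with nonzero slopes, any $W$ and any level $\mu_*$, the sets of $\varepsilon\in(0,1/2)$ with $\limsup\mu_t<\mu_*$ and with $\liminf\mu_t>\mu_*$ are disjoint $F_\sigma$ sets.*

*(b) In Theorems 1 and 2 there is a $W$ such that $\limsup\mu_t\le1/4$ at the ordered couplings provided, and $\mu_t\to1$ at the chaotic ones.*

*(c) In Theorem 1, $\mu_t$ has no limit on a dense $G_\delta$ subset of $[\varepsilon_1,\varepsilon_2]$.*

### B. The underlying automaton

The coupling does not distinguish left from right. We therefore need a rule $\Phi$, on a finite alphabet, that depends only on the *neighbourhood* $\nu=(s_i,\{s_{i-1},s_{i+1}\})$, with the outer pair unordered. A site is fluid, solid, or a *bud*, which is a single auxiliary symbol.

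**Fluid.** A fluid symbol is $(u,v,z,h)\in\mathbb Z_3\times\mathbb Z_3\times\{0,1\}\times\{0,\dots,6\}$. With $\kappa=\lfloor h/4\rfloor$, a site that stays fluid evolves by

$$\begin{aligned}u_i&\mapsto u_{i-1}+u_{i+1}-v_i,& v_i&\mapsto u_i,\\ z_i&\mapsto z_i,& h_i&\mapsto h_i+z_i-4\kappa_i+\kappa_{i-1}+\kappa_{i+1}.\end{aligned}\tag{2}$$

Non-fluid neighbours count as $u=\kappa=0$. This is a wave equation together with a driven dissipative sandpile. To *melt* is to become $(0,0,0,0)$.

**Solid.** A solid site has a label in $\mathbb Z_3$, a type (low cap, body or high cap), a flag ($>$, $\bullet$ or $<$), and work data described below. Two adjacent solid sites are *bonded* if their labels differ and at least one is a body. Along a bond, *upward* is the direction in which the label increases by 1.

A solid site is *sound* if the following conditions hold.

- It has exactly the bonds of its type: one upward for a low cap, one downward for a high cap, and one of each for a body.
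- The flags read upward across each of its bonds are $>>$, $>\bullet$, $\bullet<$ or $<<$.
- It is neither a low cap flagged $<$ nor a high cap flagged $>$.

Unsound sites melt. A *cluster* is a connected component under bonds. A *block* is a cluster of sound sites, and any other cluster is a *remnant*. Clusters on $\mathbb Z$ are almost surely finite. A block thus consists of two caps and at least one body, and has exactly one flag $\bullet$, its *token*.

**Growth.** The token moves one site per step, with the flags updated accordingly, and turns only at caps. An *idle* token arriving at a cap spends one step *asking* and one step *waiting*. The rules are:

- A fluid site with exactly one asking neighbour becomes a bud.
- A bud with exactly one waiting neighbour becomes a cap of that neighbour's type. Its label continues the progression, and it receives the token. Any other bud melts.
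- A sound waiting cap next to a bud becomes a body. Otherwise its token leaves, idle, for the other cap.

Each cap of an idle block of length $\ell$ thus asks every $2\ell$ steps.

**Tests.** After a growth, the token goes down to the low cap, up to the high cap, and down again. It then reads a bit stored in the low cap, the *verdict*. If the verdict is 1, this cap melts. Otherwise the token becomes idle.

**Work data.** Each solid site carries one tape square of a Turing machine, and possibly a head. Heads that collide or leave their cluster are deleted. The site holding the token, and the site it has just left, are made blank and headless. Hence no head crosses the token, and a full sweep cleans the block.

In the upward sweep of a test, the verdict is reset to 0 and a head starts at the low cap, behind the token. It runs on a clean tape for at least $\ell-3$ steps, until the returning token erases it.

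Put $\rho=\lambda/8$ and $M=\lceil2/\rho\rceil$. The tape alphabet includes a mark $\star$ and digits $0,\dots,M$, where 0 is the blank. Let $d(s)$ be the digit on the tape of the symbol $s$, or 0 if there is none. A *word of order $n$* is a digit sequence $w=(w_j)_{j\ge2}$ with $w_j=0$ for $j>n$.

In the *experiment* $(w,n)$, the head selects a site with label 0 and numbers the sites upward from it. It prepares a blank stretch of bodies $|i|\le n+2$, with $\star$ at site 0 and $w_j$ at site $j$. It then walks from $-n-2$ to $-1$ at unit speed, in a dedicated state.

At that moment site 0 has one particular neighbourhood $\nu_*$, the *query*. This is the only neighbourhood on which $\Phi$ is left undetermined: site 0 receives the head in one of three states, the *answer*.

The machine works in stages $n=2,3,\dots$. At stage $n$ it performs the experiments for all words of order $n$, and computes a bit $\Psi_n$ from the list of answers. It then revisits the top of the tape used in these experiments, returns, and stores $\Psi_n$ as the verdict. Because of this visit, no stored bit rests on an experiment disturbed by the returning token. The total computable function $\Psi$ will be chosen in Section IV.

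**Lemma 1.** *Whatever answers are given, the following hold.*

1. *Clusters never merge, and each solid site descends from one initial cluster. We call the descendants of an initial cluster a* family.
2. *A remnant has only remnants as descendants. From $t=1$ on, it loses a site at every step and grows at most once.*
3. *From $t=1$ on, a block remains a block until it reads the verdict 1. This holds from $t=0$ if its token is not waiting.*

*Proof.* A new bond requires a new cap or a new body. The outer neighbour of a new cap is not a body, because a sound body has no bud beside it and a second waiting cap would have melted the bud. The neighbours of a new body are its old partner and the former bud. So the only new bond joins a new cap to its parent, which proves 1.

When a site melts, each surviving site bonded to it is left one bond short. Hence none of the pieces is a block. A piece has at most one cap and, by the flag condition, at most one token. After a growth, that token heads for the other end, where no cap can turn it. This proves 2.

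A bud at $t\ge1$ had exactly one asking neighbour, so it has at most one waiting neighbour. Growth therefore turns a block into a block, which proves 3. ∎

### C. The local map

Let $\varepsilon_0=3/10$. Give each symbol a rational code $c_s\in(1/4,3/4)$ so that:

- (a) the numbers $m_\nu=0.4\,c_s+0.3\,(c_l+c_r)$ are distinct for distinct $\nu=(s,\{l,r\})$;
- (b) $c_l+c_r-2c_s>0.8$ for $\nu=\nu_*$;
- (c) $c_s+c_{Rs}+c_{R^2s}=3/2$ for fluid $s$, where $R(u,v,z,h)=(u+1,v+1,z,h)$.

Such codes exist. Conditions (b) and (c) define a nonempty open subset of a rational affine space, so it suffices that no $m_\nu-m_{\nu'}$ vanish identically on that space. The weights in $m_\nu$ determine $\nu$. If the difference vanished identically, its weights would be supported on fluid symbols and constant on $R$-orbits. They would then be positive on one whole orbit and negative on another. So $\nu$ and $\nu'$ would consist of these two orbits, but the weights $0.4,0.3,0.3$ are not constant.

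Take a large $N\ge50$ with all $Nm_\nu$ integer, and let $\eta=1/(2N)$. Divide $[0,1]$ into cells of half-width $\eta$ centred at the points $k/N$. Let $y=y(x)$ be $x$ minus the centre of its cell. Put

$$\delta=\frac{\eta}{4M},\qquad\gamma=\frac{\rho\delta}{100},\qquad I=[\varepsilon_0-\gamma,\varepsilon_0+\gamma],$$

and define two thresholds $\theta_1=10\gamma$ and $\theta_2=(20+\theta)\gamma$.

We assign a symbol $\sigma(x)$ to each point. On the cell centred at $m_\nu$, $\nu\ne\nu_*$, it is $\Phi(\nu)$. The query cell is cut at $y=\theta_1$ and $y=\theta_2$ into three branches, one for each answer. The other cells are distributed so that every symbol occurs, and the 126 fluid symbols receive equal numbers of full cells, covering at least $9/10$ of $[0,1]$. Finally,

$$f_\theta(x)=c_{\sigma(x)}+\delta\,d(\sigma(x))+\lambda y(x).\tag{3}$$

Call $f$ *close* to $f_\theta$ if it is obtained by changing each breakpoint, each slope and each constant term in (3) by at most $\gamma$. Each branch keeps its symbol and its centre, and $\theta_1,\theta_2$ then denote the moved thresholds. The slopes lie in $[\lambda/2,1/9]$.

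From now on, $f$ is close to $f_\theta$ and $\varepsilon\in I$. Write $s_i=\sigma(x_i)$, $y_i=y(x_i)$ and

$$\varphi_i=f(x_i)-c_{s_i}=\lambda_iy_i+\delta\,d(s_i)+\beta_i,\qquad|\beta_i|\le\gamma,$$

where $\lambda_i$ and $\beta_i$ belong to the branch visited.

**Lemma 2.** *For any $x(t)$, the value $x_i(t+1)$ is within $\eta/2$ of $m_\nu$, where $\nu$ is the neighbourhood of $i$ at time $t$. Hence the symbols evolve by $\Phi$, and*

$$y(t+1)=(\varepsilon-\varepsilon_0)\,\Delta c_{s(t)}+K\varphi(t).\tag{4}$$

*Proof.* By (1), the right side of (4) is $x_i(t+1)-m_\nu$. We have $|\Delta c|\le1$ and $|\varphi|\le(\eta+\gamma)/9+\eta/4+\gamma\le0.4\eta$. So this quantity is at most $\gamma+0.4\eta\le\eta/2$ in modulus. ∎

In particular, after one step, values that come from different neighbourhoods differ by at least $\eta$.

Now idealize an experiment. The prepared stretch is all of $\mathbb Z$, and the head is at $t-1$ for every $t\le0$. With these symbols, (4) is a contraction by $1/9$ and has a unique bounded solution. Define

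$$Y(w,\varepsilon)=y_0(1).$$

The actual experiment $(w,n)$ has the same symbols for $|i|\le n+2$ and $-n-1\le t\le0$. Its value of $y_0(1)$ thus differs from $Y$ by at most $9^{-n-1}\eta$.

Call a list of answers *$n$-accurate* if each answer gives the position, relative to $\theta_1$ and $\theta_2$, of a number within $2^{-n}$ of $Y(w,\varepsilon)$. Every verdict stored at stage $n$ of a test rests on such a list.

We call $\varepsilon$ **0-decided** if, for all large $n$, every $n$-accurate list gives $\Psi_n=0$. We define **1-decided** in the same way. A given stage takes bounded time, since it has finitely many possible lists. So for a decided $\varepsilon$ there is an $\ell_0\ge3$ such that, *in any orbit, every test that follows a growth to length at least $\ell_0$ returns the decided bit*.

## III. CHARACTERIZATION OF THE TWO PHASES

We show that 0-decided couplings are ordered and 1-decided couplings are chaotic. Every finite string of symbols has positive probability at $t=0$, so the gaps between its occurrences have exponential tails.

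### A. The ordered phase

Let $\varepsilon$ be 0-decided. A *barrier* is an initial pair of blocks of length $\ell_0$, placed cap to cap, with idle tokens on body sites. These blocks never melt, and their inner caps face each other forever.

Cut the chain in the middle of every barrier into *compartments*. One compartment can influence the symbols of another only through the answers to queries.

**Lemma 3.** *Whatever answers the short blocks receive, a compartment of $r$ sites settles by time $Cr^3$. Afterwards it contains no heads, its fluid sites are isolated between blocks, and each of its symbols has period at most $\max(2r,126)$.*

*Proof.* Call the creation or melting of a solid site an event. There are at most $r$ families, and each grows at most $r+4$ times by Lemma 1. So there are $O(r^2)$ events.

Suppose that $20r$ steps pass without an event. Then there are no remnants. There are no buds either, since a bud would become a cap. All tests finish, the tapes are cleaned, and each cap then asks at least twice.

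A cap facing a fluid site fails to grow only if a cap on the other side of that site asks at the same time. This happens at every request of either cap, so their two blocks have the same period. The situation therefore persists forever. Blocks have period $2\ell\le2r$, and each isolated fluid site runs an autonomous map on 126 states. Such a quiet spell occurs within $O(r^3)$ steps. ∎

Property (O1) follows, because away from queries the neighbourhood determines the next branch. Blocks have at least three sites, so the limiting density of fluid is at most $1/4$.

For (O2), note that almost surely the compartments at distance $k$ have length $O(\log k)$. They settle by time $O(\log^3k)$. Given a perturbation, all sufficiently distant compartments therefore settle before its light cone reaches them.

Choose one barrier on each side among these compartments. In the perturbed orbit its nearer block may grow again, but its tests still return 0. Beyond the barrier there are no queries, so the symbols of the two orbits agree. By (4), the difference $|x_i-x_i'|$ at distance $k$ beyond the barrier is at most $C9^{-k}$ at all times. Hence $F$ and $D$ are bounded.

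On a ring, with probability tending to 1, all compartments have length at most $C\log L$. After $O(\log^3L)$ steps, the symbols have a common period dividing the least common multiple of the integers up to $2C\log L$. By Chebyshev's estimate this is $L^{O(1)}$. The contraction in (4) then gives (O3).

### B. Melting in the chaotic phase

Let $\varepsilon$ be 1-decided. A block can grow at most $\ell_0$ times. By Lemma 1, each family and its buds stay within distance $b=\ell_0+3$ of the initial cluster.

A *clearing* is a maximal run of at least $2b+2$ initially fluid sites. An *island* is the interval between two consecutive clearings.

**Lemma 4.** *All families and buds originating in an island of length $r$ have disappeared by time $C_0r$, where $C_0$ depends only on $b$.*

*Proof.* List the initial clusters from left to right, with lengths $n_1,n_2,\dots$. Suppose that the first $i-1$ families and their buds are gone.

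If the $i$th family is still a block, the two sites to its left are fluid. Indeed, no family can pass through a block, and the previous island is too far away. Every request at its left end therefore succeeds. Within each $O(n_i+b)$ steps the block grows or reads the verdict 1, and it grows at most $b$ times.

Once the family consists of remnants, it vanishes in $O(n_i+b)$ steps. It is thus gone after a further $C_0n_i$ steps. Summing over $i$ gives the claim. ∎

Island lengths have exponential tails. Consequently,

$$\mathbb P(\text{site }i\text{ is non-fluid at some time}\ge t)\le Ce^{-ct}.\tag{5}$$

Call $(j,t_0)$ *clear* if all $(i,t)$ with $t\ge t_0$ and $|i-j|\le t-t_0+2$ are fluid. By (5), the probability of this tends to 1 as $t_0\to\infty$.

Call $j$ *sheltered* if every island $J$ is at distance greater than $C_0|J|+b+2$ from $j$. By Lemma 4, $(j,0)$ is then clear. Being sheltered depends only on which sites are initially fluid.

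Sheltered sites have a positive density $\alpha$. Indeed, by Borel–Cantelli only finitely many islands violate the condition at the origin. Making a long central stretch fluid removes these islands and can only shrink the others. So the origin is sheltered with positive probability, and the ergodic theorem applies.

### C. Damage spreading and recurrence times

At a clear point $(j,t_0)$, replace $x_j(t_0)$ by another fluid value, changing $(u,v)$ by $(a,a')$. By induction, the two orbits differ only inside the forward light cone, where both are fluid. By (2), their difference in $u$ at $(j+i,t_0+t)$ is

$$a\,G(i,t)-a'\,G(i,t-1),\tag{6}$$

where $G(i,t)=1$ if $|i|\le t$ and $i\equiv t\pmod 2$, and $G=0$ otherwise.

If $a\ne0$, the symbols differ on at least $t+1$ sites, including both edges of the cone. For $t\ge1$ the values at these sites differ by at least $\eta$. A uniform redraw is fluid with $a\ne0$ with probability at least $0.59$. This proves (C2).

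Now take $t_0=0$, a sheltered $j$, and $a'=-a$, keeping $z$ and $h$. We call this a *shift at $j$*. By (6), it adds $a$ to $u$ throughout the cone $|i-j|\le t$. Condition on all the initial symbols up to such shifts. The shifts at different sheltered sites are then independent, and each of the three values has probability at most $1/2$.

For sheltered $j>0$, the shift at $j$ changes $s_0(j)$ and no earlier symbol at the origin. Fix $p$, and reveal these shifts in increasing order of $j$. For $j\ge p$, each equality $s_0(j)=s_0(j-p)$ has conditional probability at most $1/2$. Infinitely many of them therefore fail, which proves (C1).

For (C3), take the ring's initial data from sites $1,\dots,L$ of the line. With probability tending to 1, all islands have length $O(\log L)$, and the ring is entirely fluid by a time $t_*=O(\log L)$. Also, at least $\alpha L/2$ sites are sheltered, since only $O(\log L)$ sites near the seam are affected by closing the ring.

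By Lemma 2, a recurrence implies $s(t_1)=s(t_2)$ for some $t_1<t_2<T_r$. There are two cases.

*Case $t_2\le t_*$.* Choose $cL/\log L$ sheltered sites more than $2t_*$ apart. The shift at a chosen site $j$ changes $s_{j+t_2}(t_2)$ but not $s_{j+t_2}(t_1)$. No other chosen shift affects either symbol. So this case has probability at most $t_*^2\,2^{-cL/\log L}$, which tends to 0.

*Case $t_2>t_*$.* The ring is then fluid from $t_1$ on, and we use the group structure of the sandpile [13]. Put $p=t_2-t_1$ and $Q=2-\Delta$. Summing (2) from $t_1$ to $t_2-1$ gives $pz\in Q\mathbb Z^L$. Thus $\zeta=Q^{-1}z$ has entries in $p^{-1}\mathbb Z$.

Since $\zeta_{i+1}\equiv4\zeta_i-\zeta_{i-1}\pmod1$, there are at most $p^2$ possibilities for $\zeta$ modulo 1. Distinct vectors $z\in\{0,1\}^L$ give distinct classes, because $\|Qk\|_\infty\ge2$ for every nonzero integer vector $k$. So at most $T^3$ vectors $z$ allow a recurrence with $p\le T$.

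The bits $z_j$ at sheltered sites never change. Given the initial set of fluid sites, they are independent, and each value has probability at most $2/3$. The probability that this case occurs with $T_r\le T$ is therefore at most $T^3(2/3)^{\alpha L/2}$. Taking $T=e^{cL}$ with small $c$ proves (C3).

### D. Correlation functions

For the unperturbed maps (3), the temporal correlations also distinguish the phases.

Let $\varepsilon$ be 1-decided. As $\tau\to\infty$, there is a sheltered $j\in(t,t+\tau/2]$ with probability tending to 1, uniformly in $t$. A shift at the first such $j$ leaves $x_0(t)$ unchanged. It acts as $R^a$ on all symbols in the backward cone of $(0,t+\tau)$, down to depth $\tau/5$.

By (4), $x_0(t+\tau)$ is a linear combination of the codes in that cone, with total weight 1, up to $O(\lambda^{\tau/5})$. The three shifts are equally likely. By condition (c), the average over them is $1/2+O(\lambda^{\tau/5})$. Hence

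$$\sup_t\,\bigl|\operatorname{Cov}(x_0(t),x_0(t+\tau))\bigr|\to0\qquad(\tau\to\infty).$$

Let $\varepsilon$ be 0-decided. Lemma 3 and (4) give

$$\lim_{n\to\infty}\limsup_{t\to\infty}\mathbb E\,|x_0(t+n!)-x_0(t)|^2=0.$$

The variance of $x_0(t)$ stays bounded below, since the origin is a permanent cap with positive probability and a permanent body with positive probability. So the correlations do not decay.

## IV. STRUCTURE OF THE FUZZY REGION

### A. How a block measures the coupling

Let $e_j$ be the word whose only nonzero digit is a 1 at site $j$.

**Lemma 5.** *For every $f$ close to $f_\theta$ and every $\varepsilon\in I$:*

1. *$1/2\le\partial_\varepsilon Y(w,\varepsilon)\le2$.*
2. *For each $w$ there are numbers $g_j$ with $g_{j+1}\ge\rho g_j$ and $\rho^j/4\le g_j\le2\cdot9^{1-j}$ such that, whenever $w+qe_j$ is a word,*
$$|Y(w+qe_j,\varepsilon)-Y(w,\varepsilon)-q\delta g_j|\le\delta g_j/2.$$
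3. *The values $Y(w,\varepsilon)$ are dense in $[3\gamma,34\gamma]$, an interval with both thresholds in its interior.*

*Proof.* Differentiating (4) in $\varepsilon$ gives

$$\dot y(t+1)=\Delta c+\Delta\varphi+K(\lambda_i\dot y_i(t)).$$

Here $|\Delta c|\le1$ and $|\Delta\varphi|\le0.02$, so $|\dot y|\le1.15$. At the query, condition (b) gives $\dot y\ge0.8-0.02-1.15/9>1/2$. This proves 1.

Let $g_i$ be the response of $Y$ to a unit source added to $\varphi_i$ at all times $t\le0$, with the slopes of the pattern $w$ held fixed. It is a sum, over lattice paths ending at $(0,1)$, of products of slopes and entries of $K$. All terms are positive.

Prolonging a path backward by one step to an adjacent site multiplies its weight by at least $\varepsilon\lambda/2\ge\rho$. Thus $g_{i\pm1}\ge\rho g_i$. Also $g_0\ge1-2\varepsilon\ge1/4$, and $g_j\le\sum_{k\ge j-1}9^{-k}$.

Use primes for the pattern $w+qe_j$. By (4), the difference $\psi=\varphi'-\varphi$ satisfies

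$$\psi_i(t)=\lambda_i\,(K\psi(t-1))_i+q\delta\,\mathbf 1_{i=j}+E_i(t),$$

where

$$E_i=\lambda_i(\varepsilon-\varepsilon_0)(\Delta c'-\Delta c)_i+(\lambda_i'-\lambda_i)y_i'+\beta_i'-\beta_i.$$

The error $E_i$ vanishes for $|i-j|>1$, and $|E_i|\le3\gamma$. Since $j\ge2$, we have $Y'-Y=(K\psi(0))_0$. The error contributes at most $3\gamma(1+2/\rho)g_j\le\delta g_j/2$. This proves 2.

For 3 we use a greedy expansion with overlapping digits, as for non-integer bases [14]. Equation (4) gives $|Y(0)|\le3\gamma$. Since $M-\frac12\ge3/(2\rho)$, part 2 gives

$$Y(Me_2)\ge-3\gamma+3\rho\delta/8\ge34\gamma.$$

Suppose that $w$ has order $j-1$ and $Y(w)\le\xi\le Y(w+Me_j)$. Take the largest $q\le M$ with $Y(w+qe_j)\le\xi$, and put $w'=w+qe_j$. If $q=M$, then $\xi=Y(w')$. Otherwise, with the $g$'s of $w'$,

$$\xi<Y(w'+e_j)\le Y(w')+\tfrac32\delta g_j\le Y(w')+(M-\tfrac12)\delta g_{j+1}\le Y(w'+Me_{j+1}).$$

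The construction therefore continues, with an error at most $\frac32\delta g_j\to0$. ∎

By parts 1 and 3, the roots of the equations $Y(w,\cdot)=\theta_1$ are dense in $I$.

The programs below use the constants of Section II C, which in turn depend on the program. Kleene's recursion theorem [15] removes this circularity. It states that for every partial computable function $H(p,\cdot)$, some program $p$ computes $H(p,\cdot)$. Our constants can be chosen as computable functions of the program, so the program may use them. In particular, it can compute the unperturbed $Y$, which does not depend on $\theta$, to any precision.

### B. Intermingled phases: proof of Theorem 1

Take $\theta=0$. By a search, the program finds words $w^-,w^+$ whose roots for the unperturbed map satisfy $\varepsilon_1<\varepsilon_2$ and are interior to $I$. Since $Y$ is continuous in the parameters of $f$, the same holds for all sufficiently near $f$. Fix such an $f$, with its own roots $\varepsilon_1,\varepsilon_2$.

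Let $w^1,w^2,\dots$ be a computable list in which $w^k$ has order $k+1$, and each word occurs for infinitely many even and infinitely many odd $k$. Put $j_k=(k+2)!$ and $\hat w^k=w^k+e_{j_k}$.

Call an answer *low* if it reports a value below $\theta_1$. Say that $k$ is *hit* at stage $n$ if $j_k\le n$, the answer for $w^k$ is low, and the answer for $\hat w^k$ is not. Define $\Psi_n$ by the first rule that applies:

- $\Psi_n=0$ if $w^-$ and $w^+$ are not both of order $n$, or if the answer for $w^-$ is low;
- $\Psi_n=1$ if the answer for $w^+$ is not low;
- $\Psi_n$ is the parity of the largest hit $k$, or 0 if there is none.

By monotonicity, couplings below $\varepsilon_1$ are 0-decided and couplings above $\varepsilon_2$ are 1-decided. Between them, the third rule applies for large $n$. Put

$$U_k=\{\varepsilon:Y(w^k,\varepsilon)<\theta_1<Y(\hat w^k,\varepsilon)\},$$

$$V_k=\{\varepsilon:|Y(w^k,\varepsilon)-\theta_1|\le2^{1-j_k}\}.$$

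Lemma 5 gives $0<Y(\hat w^k)-Y(w^k)\le2^{-j_k}$. So an accurate list can hit $k$ only if $\varepsilon\in V_k$. It also gives $|V_k|\le8\cdot2^{-j_k}$.

Almost every $\varepsilon$ lies in finitely many $V_k$ and is not a root for any word. For such an $\varepsilon$ and all large $n$, the hits are exactly the $k$ with $\varepsilon\in U_k$. Hence $\varepsilon$ is decided, by the parity of the largest such $k$.

Finally, let $J\subset(\varepsilon_1,\varepsilon_2)$ be an open interval, and choose a word with root $\varepsilon_*\in J$. Take a large $k$, of either parity, for which $w^k$ is this word. By Lemma 5,

$$(\varepsilon_*-\delta\rho^{j_k}/16,\ \varepsilon_*)\subset U_k\cap J,$$

while

$$\sum_{k'>k}|V_{k'}|\le16\cdot2^{-(k+3)j_k}=o(\rho^{j_k}).$$

A subset of $J$ of positive measure is therefore decided by the parity of $k$. Section III completes the proof. ∎

### C. Arbitrary phase diagrams: proof of Theorem 2

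Here $f=f_\theta$. At stage $n$ the program examines a rational grid of points $(\varepsilon',\theta')\in I\times[0,1]$, of mesh at most $2^{-n}$. It computes each $Y(w,\varepsilon')$ to within $2^{-n}$. It keeps the points at which all answers are correct up to a tolerance $5\cdot2^{-n}$.

For an accurate list, the grid point nearest to the true $(\varepsilon,\theta)$ is kept. Let $X_n$ be the smallest rectangle containing the kept points, enlarged by $2^{-n}$ on each side. Then $(\varepsilon,\theta)\in X_n$. If no point is kept, the program outputs 0.

These rectangles shrink to $(\varepsilon,\theta)$, uniformly over accurate lists. To see this, let $(\varepsilon',\theta')$ be a limit of kept points as $n\to\infty$. No word can place $Y$ strictly on opposite sides of a threshold for the two parameter pairs.

If $\varepsilon'>\varepsilon$, Lemma 5 supplies a word with

$$\theta_1-(\varepsilon'-\varepsilon)/2<Y(w,\varepsilon)<\theta_1.$$

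Then $Y(w,\varepsilon')>\theta_1$, a contradiction. The case $\varepsilon'<\varepsilon$ is symmetric. Given $\varepsilon'=\varepsilon$, density of the values of $Y$ near $\theta_2$ forces $\theta'=\theta$.

We now encode $A$ and $B$ in $\theta$. Write them as countable unions of compact sets $A_k$ and $B_k$, and let $Z_1,Z_2,\dots$ be the list $A_1,B_1,A_2,B_2,\dots$. Fix a computable enumeration of the pairs $(k,J)$, where $J$ is an open interval with rational endpoints. Let $\omega_i=1$ if the $i$th pair satisfies $J\cap Z_k=\emptyset$, and $\omega_i=0$ otherwise. Set

$$\theta=\sum_{i\ge1}2\omega_i3^{-i}.$$

Once the $\theta$-side of $X_n$ is shorter than $3^{-i}$, it determines $\omega_1,\dots,\omega_i$. The program *excludes* $Z_k$ if one of the bits so determined says that $Z_k$ misses an interval containing the $\varepsilon$-side of $X_n$. It outputs 0 if the first set not excluded has odd index, and 1 otherwise. This program does not depend on $A$ or $B$.

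A set containing $\varepsilon$ is never excluded. A compact set not containing $\varepsilon$ is excluded for all large $n$. If $\varepsilon\in A$, the first set containing it has odd index, because $A$ and $B$ are disjoint. So $\varepsilon$ is 0-decided. Likewise, each $\varepsilon\in B$ is 1-decided. ∎

### D. The remaining couplings: proof of Theorem 3

Fix $\varepsilon\in(0,1/2)$. Given the other initial values, $x_i(k)$ is a piecewise affine function of $x_{i+k}(0)$ with nonzero slopes. Its law therefore has no atoms.

Almost surely, no value in a given finite backward cone lies on a breakpoint or on the boundary of $W$. The indicator of $x_0(k)\in W$ is then locally constant in $\varepsilon$. By dominated convergence, $\mu_t$ is continuous. Hence

$$\{\limsup\mu_t<\mu_*\}=\bigcup_{n,m}\bigcap_{t\ge n}\{\mu_t\le\mu_*-1/m\}$$

is an $F_\sigma$ set. The same argument applies to the other set, which proves (a).

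Part (b) follows from Lemma 3 and (5), with $W$ the union of the fluid branches.

In Theorem 1, both kinds of decided couplings are dense in $[\varepsilon_1,\varepsilon_2]$. For each $n$, the open sets

$$\bigcup_{t\ge n}\{\mu_t<1/3\}\qquad\text{and}\qquad\bigcup_{t\ge n}\{\mu_t>2/3\}$$

are therefore dense there. By Baire's theorem, the intersection of all these sets is a dense $G_\delta$, and $\mu_t$ has no limit on it. This proves (c). ∎

## V. CONCLUSIONS

A fuzzy transition can be a true property of an infinite, linearly stable lattice. In the lattices of Theorem 1, every point of an interval is a transition point, and this persists under small changes of the map. The tilt may be arbitrarily small, although at zero tilt only finitely many changes of rule are possible. This establishes, for an open set of tilted step maps, the scenario conjectured in [3]. The transition region also contains a dense null set of couplings at which no stationary regime is reached, even on time average.

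Theorem 2 shows that linear stability and diffusive coupling alone impose no regularity on the phase diagram. For phases separated by an order parameter of the form $\mu_t$, the $F_\sigma$ condition of Theorem 3 is the only restriction within $I$.

The construction has limits. The maps have very many branches and the interval $I$ is very narrow. The bounds on $T_r$ hold in probability, and in our chaotic phase they come from long periods, whereas [3] reports long transients followed by fairly short periods. The fluid conserves $z$, so it is not mixing, and the decay of correlations in Section III D uses the balance condition (c). Whether the two-branch map of [3] has infinitely many transitions remains open.
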